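\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Fact}[Theorem]{Fact}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\inner}[2]{\left\langle{#1},{#2}\right\rangle}
\newcommand{\R}{{\mathbf R}}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\pDC}{\pi_{\mathrm{DC}}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title[Geometric catenoids via plane curves]{Analytic completeness of
extended geometric catenoids in de Sitter $3$-space via plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fujimori, Kawakami, Kokubu,
Rossman, Umehara, Yamada and Yang on analytic extensions of constant mean
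curvature one G-catenoids in de Sitter $3$-space. All eight types are
treated at once. Each completed surface is the inverse image of a plane
curve under a linear map, and its analytic completeness follows from the
fact that both ends of this curve have infinite length.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\R^4_1$ be Lorentz-Minkowski $4$-space, with coordinates
$(x_0,x_1,x_2,x_3)$ and inner product $\inner{~}{~}$ of signature
$(-+++)$. Space-like surfaces of constant mean curvature one (CMC-1) in
de Sitter $3$-space
\[
 S^3_1:=\{x\in\R^4_1\,;\,\inner{x}{x}=1\}
\]
usually have singular points, and it was found in \cite{Exc,Geo} that some
of them are proper subsets of larger analytic surfaces.

For example, fix $\mu>0$ with $\mu\ne1$, and set
\[
 \gamma(v):=e^{iv}\Big(-\frac{\mu^2+1}{2\mu}\cos\mu v+i\sin\mu v\Big)
 \in\mathbf C=\R^2,\qquad
 \rho(v):=\frac{1-\mu^2}{2\mu}\cos\mu v .
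\]
Then $(\rho(v)\cosh u,\gamma(v),\rho(v)\sinh u)$ is a CMC-1 surface whose
image is a proper subset of
\[
 \{x\in S^3_1\,;\,(x_1,x_2)\in\gamma(\R)\}.
\]
One would like to know that this larger set is \emph{analytically
complete}, meaning that an analytic arc which runs in it for a while can
never leave it. For irrational $\mu$ the curve $\gamma$ is dense in an
annulus, so the set is not closed and has no global defining equation.

This surface is a \emph{geometric catenoid} (\emph{G-catenoid}): it is
invariant under a one-parameter group of isometries having a fixed point.
Yang \cite{Y} classified G-catenoids into eight types:
\begin{itemize}
\item TE, TP and TH, with time-like axis (type T),
\item SE, SP and SH, with space-like axis (type S),
\item LE and LH, with light-like axis (type L).
\end{itemize}
The main theorem of Fujimori, Kawakami, Kokubu, Rossman, Umehara, Yamada
and Yang \cite[Theorem 4.19]{Geo} says that G-catenoids of type T have
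analytically complete images, that the others have analytically complete
analytic extensions, and that all the resulting sets are images of CMC-1
immersions of ``double-cone manifolds''. Their proof develops a theory of
double-cone submanifolds and a criterion for analytic completeness in terms
of ``arc-properness'', and then checks the hypotheses type by type.

In this paper we prove the same theorem (Theorem~\ref{thm:main}) from three
observations.
\begin{itemize}
\item All eight types are given by one formula, built from a solution of
$w''=kw$.
\item As in the example, the completed surface is always the inverse image
in $S^3_1$ of a regular plane curve under a linear map. A single identity
exhibits its double-cone charts.
\item Analytic completeness passes to inverse images, and a regular
analytic curve is analytically complete once both of its ends have
infinite length.
\end{itemize}
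Neither arc-properness nor the theory of double-cone submanifolds is
needed. From \cite{Geo,Y} we take only the definitions and the list of
G-catenoids. The other tools are the inverse function theorem and the
identity theorem.

The extended surfaces themselves are those of \cite{Geo}. For type SE with
integer $\mu$, their description as a family of hyperbolas over a trochoid
is already in \cite[Section 3]{Exc}. The idea that arc length is the right
parameter for continuing an analytic curve is due to Nestoridis and
Papadopoulos \cite{NP} (see also \cite{GNP}). We apply it to arcs that may
have singular points. Our formula presents a G-catenoid as an envelope of
horospheres, in the spirit of the Bianchi-Cal\`o method in hyperbolic space
\cite{LR}.

Sections 1 and 2 recall the definitions. Section 3 gives the criterion for
curves, and Section 4 treats the G-catenoids. Appendix A, which is not used
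in the main proof, gives short proofs of the two general results of
\cite{Geo} on analytic completeness.

\section{Preliminaries}

Throughout, ``analytic'' means real analytic, and manifolds are analytic.
The following notion is taken from \cite{Geo}. It goes back to the
arc-symmetric sets of Kurdyka \cite{Ku}.

\begin{Definition}
A non-empty subset $S$ of a manifold $N$ is \emph{analytically complete} if
$\Gamma([0,1])\subset S$ holds whenever $\Gamma\colon[0,1]\to N$ is
analytic and $\Gamma([0,\epsilon))\subset S$ for some $\epsilon\in(0,1)$.
\end{Definition}

\begin{Lemma}\label{lem:pull}
Let $\Pi\colon N\to N'$ be an analytic map, and let $S\subset N'$ be
analytically complete. Then $\Pi^{-1}(S)$ is empty or analytically
complete.
\end{Lemma}

\begin{proof}
Apply the definition to $\Pi\circ\Gamma$.
\end{proof}

\section{Double-cone manifolds}

We recall the terminology of \cite[Sections 2 and 4.1]{Geo}. For $m\ge2$,
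set
\[
 \mc C^m:=\{(y,t)\in\R^m\times\R\,;\,|y|=|t|\},\qquad
 \pDC\colon S^{m-1}\times\R\ni(y,t)\mapsto(ty,t)\in\mc C^m .
\]
The map $\pDC$ is an analytic diffeomorphism over $\mc C^m\setminus\{0\}$.

\begin{Definition}
Let $X$ be a second countable Hausdorff space. A \emph{chart} is a
homeomorphism $\psi$ from a connected open set $O\subset X$ onto an open
subset of $\mc C^m$. Its \emph{parametrization} is
$\Phi:=\psi^{-1}\circ\pDC$. Two charts are \emph{compatible} if
$\Phi_1=\Phi_2\circ\Phi_{21}$ for an analytic diffeomorphism
$\Phi_{21}\colon\Phi_1^{-1}(O_2)\to\Phi_2^{-1}(O_1)$. An \emph{atlas} is a
covering by pairwise compatible charts. With the maximal atlas containing a
given one, $X$ is an $m$-dimensional \emph{DC-manifold}. The points
corresponding to $0\in\mc C^m$ are its \emph{DC-points}.
\end{Definition}

\begin{Definition}\label{def:maps}
Let $X,X_1,X_2$ be DC-manifolds, and let $N$ be an $n$-manifold.
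\begin{enumerate}
\item A continuous map $\phi\colon X_1\to X_2$ is a \emph{DC-map} if, for
all parametrizations $\Phi_i$ of $X_i$, there is an analytic map $\hat\phi$
on $(\phi\circ\Phi_1)^{-1}(O_2)$ with
$\Phi_2\circ\hat\phi=\phi\circ\Phi_1$.
\item Let $m=\dim X<n$. A map $f\colon X\to N$ is a \emph{DC-immersion} if
$X$ is covered by charts $(O,\psi)$ on which $f=F\circ\psi$, where $F$ is
an analytic diffeomorphism from an open neighborhood of $\psi(O)$ in
$\R^n\supset\R^{m+1}$ onto an open subset of $N$.
\item Let $X_1,X_2$ be connected and of the same dimension. A DC-map
$f_2\colon X_2\to N$ is an \emph{analytic extension} of a DC-map
$f_1\colon X_1\to N$ if $f_1=f_2\circ\phi$ for a DC-map $\phi$, and
$f_1(X_1)\subsetneq f_2(X_2)$.
\item Let $X$ be connected and $2$-dimensional. A DC-immersion
$X\to S^3_1$ is a \emph{space-like CMC-1 DC-immersion} if it is a
space-like CMC-1 immersion on an open dense set of non-DC-points.
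\end{enumerate}
\end{Definition}

Near a point other than $0$, the cone $\mc C^m$ can be straightened to a
hyperplane. Hence ordinary manifolds are DC-manifolds without DC-points,
and ordinary analytic immersions of positive codimension are DC-immersions.
A DC-immersion is clearly a DC-map. In (1), if the inverse image of the set
of DC-points is nowhere dense, then $\hat\phi$ is unique by continuity. It
then suffices to find $\hat\phi$ locally, for the charts of one atlas.

\section{Analytic completeness for the images of curves}

\begin{Theorem}\label{thm:curve}
Let $\gamma\colon\R\to\R^n$ be a regular analytic curve whose restrictions
to $(-\infty,0]$ and $[0,\infty)$ both have infinite Euclidean length. Then
$\gamma(\R)$ is analytically complete.
\end{Theorem}

\begin{proof}
We reparametrize $\gamma$ by arc length. It remains analytic and, by the
hypothesis, is still defined on all of $\R$. Let
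$\Gamma\colon[0,1]\to\R^n$ be a non-constant analytic map with
$\Gamma([0,\epsilon))\subset\gamma(\R)$.

For each $t\in(0,\epsilon)$, choose $s(t)$ with $\gamma(s(t))=\Gamma(t)$.
The graph of $s$ is an uncountable subset of $\R^2$, so it has a
non-isolated point. That is, there are $t_j\to t_0$ in $(0,\epsilon)$ with
$t_j\ne t_0$ and $s(t_j)\to s(t_0)$. Some component $\gamma_i$ of $\gamma$
is analytically invertible near $s(t_0)$. Using this local inverse, define
$\sigma:=\gamma_i^{-1}\circ\Gamma_i$ on an open interval $J\ni t_0$. Then
$\sigma(t_j)=s(t_j)$ for large $j$, so the identity theorem gives
\begin{equation}\label{eq:lift}
 \Gamma=\gamma\circ\sigma
\end{equation}
on $J$. In particular, $(\sigma')^2=|\Gamma'|^2$ on $J$.

The map $\Gamma'$ has finitely many zeros in $[0,1]$, each of finite order.
So $\Gamma'=qZ$, where $q$ is a real polynomial and $Z\colon[0,1]\to\R^n$
is analytic and nowhere zero. The function $\lambda:=q|Z|$ is analytic on
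$[0,1]$, and $(\sigma'-\lambda)(\sigma'+\lambda)=0$ on $J$. One of these
two analytic factors vanishes identically, so
\[
 \sigma(t)=\sigma(t_0)\pm\int_{t_0}^t\lambda(r)\,dr
\]
with a fixed sign. This formula extends $\sigma$ analytically to $[0,1]$.
Since $\gamma$ is defined on all of $\R$, both sides of \eqref{eq:lift} are
now analytic on $[0,1]$, and hence agree there.
\end{proof}

\section{Analytic extensions of G-catenoids in $S^3_1$}

\subsection{One formula for all G-catenoids}

To each of the types T, S and L we attach a number $\kappa$, two curves
$\alpha,\beta$ in $\R^4_1$ and a linear map $\Pi\colon\R^4_1\to\R^2$:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c||c|c|c|c|}
\hline
 &\kappa&\alpha(u)&\beta(v)&\Pi(x)\\ \hline\hline
\mathrm T&1&(0,\cos u,\sin u,0)&(\cosh v,0,0,\sinh v)&(x_0,x_3)\\ \hline
\mathrm S&-1&(\cosh u,0,0,\sinh u)&(0,\cos v,\sin v,0)&(x_1,x_2)\\ \hline
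\mathrm L&0&(\frac{u^2}2,u,0,\frac{u^2}2)
 &(\frac{v^2+1}2,0,v,\frac{v^2-1}2)&(x_0-x_3,x_2)\\ \hline
\end{array}
\]
We set
\[
 V:=\ker\Pi,\qquad p:=\beta(0),\qquad W:=V\oplus\R p .
\]
Then $W$ is $\{x_3=0\}$ for type T, and $\{x_2=0\}$ for types S and L. So
$W$ is a Lorentzian $3$-space, and we identify it with $\R^2\times\R$ in
such a way that its light cone is $\mc C^2$. The following can be read off
from the table.
\begin{enumerate}
\item[(a)] $\beta'''=\kappa\beta'$, $\inner\beta\beta=-\kappa$,
$\inner{\beta'}{\beta'}=1$ and $\beta'\perp V$. The vectors $\Pi(\beta)$
and $\Pi(\beta')$ are linearly independent.
\item[(b)] $\inner{\alpha'}{\alpha'}=1$. The conic
$K:=\{\xi\in V\,;\,\xi+p\in\mc C^2\}$ is the circle $\alpha(\R)$ for type
T, the hyperbola $\alpha(\R)\cup(-\alpha(\R))$ for type S, and the parabola
$\alpha(\R)$ for type L.
\item[(c)] The set $\Lambda:=V\cap\mc C^2$ is $\{0\}$ for type T, two lines
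for type S, and one line for type L.
\end{enumerate}
Differentiating (a), we get
\begin{equation}\label{eq:beta}
 \inner\beta{\beta'}=\inner{\beta'}{\beta''}=0,\quad
 \inner\beta{\beta''}=-1,\quad
 \inner{\beta''}{\beta''}=-\kappa,\quad \beta''\perp V .
\end{equation}
For $\xi\in V$, both $\inner\xi\beta$ and $\inner\beta\beta$ are constant,
so
\begin{equation}\label{eq:const}
 \inner{\xi+r\beta(v)}{\xi+r\beta(v)}=\inner{\xi+rp}{\xi+rp}
 \qquad(r,v\in\R).
\end{equation}

Next, we take a constant $k$ and a function $w(v)$ from the following table
of pairs $(k,w)$, in which $\mu,\nu>0$ and $\mu\ne1$:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c||c|c|c|}
\hline
 &\mathrm E&\mathrm P&\mathrm H\\ \hline\hline
\mathrm T&(\mu^2,\ \frac1\mu\sinh\mu v)&(0,\ v)
 &(-\nu^2,\ -\frac1\nu\cos\nu v)\\ \hline
\mathrm S&(-\mu^2,\ -\frac1\mu\cos\mu v)&(0,\ v)
 &(\nu^2,\ -\frac1\nu\sinh\nu v)\\ \hline
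\mathrm L&(4,\ \frac12\sinh2v)&\text{none}&(-4,\ \frac12\sin2v)\\ \hline
\end{array}
\]
In every case $k\ne\kappa$, $w''=kw$ and $(w')^2-kw^2=1$. We define
\begin{equation}\label{eq:f}
 \rho:=\frac{\kappa-k}2\,w,\qquad
 g:=\rho\beta+w'\beta'-w\beta'',\qquad
 f(u,v):=\rho(v)\alpha(u)+g(v)
\end{equation}
for $(u,v)\in\R^2$. The second table shows:
\begin{enumerate}
\item[(d)] $\rho$ has a zero, all of its zeros are simple, and $\rho^2$ has
no finite limit either as $v\to\infty$ or as $v\to-\infty$.
\end{enumerate}
In coordinates, $f=(x_0,x_1,x_2,x_3)$ is given by
\begin{equation}\label{eq:coord}
\begin{aligned}
\mathrm T:\quad&\big((\rho-w)\cosh v+w'\sinh v,\ \rho\cos u,\ \rho\sin u,\
 (\rho-w)\sinh v+w'\cosh v\big),\\
\mathrm S:\quad&\big(\rho\cosh u,\ (\rho+w)\cos v-w'\sin v,\
 (\rho+w)\sin v+w'\cos v,\ \rho\sinh u\big),\\
\mathrm L:\quad&x_0-x_3=\rho,\qquad x_1=\rho u,\qquad x_2=\rho v+w',\\
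 &x_0+x_3=\rho\,(u^2+v^2)+2vw'-2w .
\end{aligned}
\end{equation}
Substituting the eight pairs $(k,w)$ gives exactly the parametrizations of
Yang's surfaces listed in \cite[Sections 4.3--4.5]{Geo}. The parameters
used there are $(v,u)$ for types TE and TP, $(v,u+\pi)$ for type TH, and
$(u,v)$ otherwise. For type T, $u$ is taken there modulo $2\pi$, which does
not affect the image. So the classification reads as follows.

\begin{Fact}[Yang \cite{Y}]
Up to congruence and change of parameters, the G-catenoids of the eight
types are the maps $f$ in \eqref{eq:f}.
\end{Fact}

\subsection{The extension and its analytic completeness}

We fix one such $f$. We set $\gamma:=\Pi\circ g\colon\R\to\R^2$, and define
two maps on $V\times\R$ by
\[
 \Psi(\xi,v):=\xi+g(v)\in\R^4_1,\qquad
 \chi(\xi,v):=\xi+\rho(v)p\in W .
\]

\begin{Lemma}\label{lem:key}
It holds that
\begin{equation}\label{eq:key}
 g'=\rho'\beta-\rho\beta',\qquad \inner\Psi\Psi=1+\inner\chi\chi .
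\end{equation}
Moreover, $\gamma$ is a regular curve and $\Psi$ is an immersion.
\end{Lemma}

\begin{proof}
By $w''=kw$ and $\beta'''=\kappa\beta'$, we have
$g'=\rho'\beta+(\rho+kw-\kappa w)\beta'$, which is the first identity.
Writing $\Psi=(\xi+\rho\beta)+(w'\beta'-w\beta'')$ and using (a),
\eqref{eq:beta} and \eqref{eq:const}, we get
\[
 \inner\Psi\Psi=\inner\chi\chi+2\rho w+(w')^2-\kappa w^2
 =\inner\chi\chi+(w')^2-kw^2,
\]
which is the second. By (a) and (d),
$\gamma'=\rho'\Pi(\beta)-\rho\Pi(\beta')$ never vanishes. Thus
$g'\notin V$, and $\Psi$ is an immersion.
\end{proof}

We now set
\[
 X:=\Psi^{-1}(S^3_1)=\chi^{-1}(\mc C^2),\qquad
 \tilde f:=\Psi|_X\colon X\to S^3_1 .
\]
By the definitions of $K$ and $\Lambda$,
\begin{equation}\label{eq:slice}
 \{\xi\in V\,;\,(\xi,v)\in X\}=
 \begin{cases}
  \rho(v)K&(\rho(v)\ne0),\\
  \Lambda&(\rho(v)=0).
 \end{cases}
\end{equation}
In particular,
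\begin{equation}\label{eq:phi}
 f=\tilde f\circ\phi,\qquad\text{where}\quad
 \phi\colon\R^2\ni(u,v)\mapsto(\rho(v)\alpha(u),v)\in X .
\end{equation}
From \eqref{eq:coord} and $\inner ff=1$, we see that
\begin{equation}\label{eq:h}
 \rho^2=h\circ\gamma,
\end{equation}
where $h(a,b)$ is the polynomial $1+a^2-b^2$, $a^2+b^2-1$ or $a^2$ for type
T, S or L, respectively.

\begin{Proposition}\label{prop:complete}
The set $\tilde f(X)$ is analytically complete. It equals $f(\R^2)$ for
type {\rm T}, and is strictly larger for types {\rm S} and {\rm L}.
\end{Proposition}

\begin{proof}
Since $V=\ker\Pi$, the image of $\Psi$ is $\Pi^{-1}(\gamma(\R))$, and so
\[
 \tilde f(X)=\{x\in S^3_1\,;\,\Pi(x)\in\gamma(\R)\}.
\]
If an end of $\gamma$ had finite length, then $\gamma$ would converge along
that end. By \eqref{eq:h}, so would $\rho^2$, contrary to (d). Hence
Theorem~\ref{thm:curve} and Lemma~\ref{lem:pull} give the first assertion.

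For type T, the map $\phi$ is surjective by (b), (c) and \eqref{eq:slice}.
For types S and L, take a zero $v_0$ of $\rho$. Then $h\circ\Pi$ vanishes
on the uncountable subset $g(v_0)+\Lambda$ of $\tilde f(X)$. On the other
hand, $h(\Pi(f(u,v)))=\rho(v)^2$. So on $f(\R^2)$ the function $h\circ\Pi$
vanishes only at the countably many points $g(v)$ with $\rho(v)=0$.
\end{proof}

\subsection{The double-cone structure and the mean curvature}

Consider the closed discrete set
$\Sigma:=\chi^{-1}(0)=\{(0,v)\,;\,\rho(v)=0\}\subset X$.

\begin{Proposition}\label{prop:DC}
The set $X$ is a $2$-dimensional DC-manifold whose set of DC-points is
$\Sigma$. The map $\tilde f$ is a DC-immersion, and $\phi$ is a DC-map.
\end{Proposition}

\begin{proof}
Suppose that the differential of $\inner\chi\chi$ vanishes at
$(\xi,v)\in X$. Then the vector $\chi=\chi(\xi,v)$ is orthogonal to $V$ and
to $\rho'p$. Being null, it is also orthogonal to $\chi-\xi=\rho p$. By (d)
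it is orthogonal to all of $W$, so $\chi=0$. Therefore $X\setminus\Sigma$
is an analytic surface in $V\times\R$. On it, $\tilde f$ is an ordinary
immersion by Lemma~\ref{lem:key}.

For each zero $v_0$ of $\rho$, choose an open interval $I\ni v_0$ on which
$\rho'\ne0$. Then $\chi$ is an analytic diffeomorphism from $V\times I$
onto the open slab $V+\rho(I)p$ in $W$. It maps $X\cap(V\times I)$ onto the
part of $\mc C^2$ in this slab, which is star-shaped about $0$ and hence
connected. This gives a chart of $X$ containing exactly one point of
$\Sigma$, namely $(0,v_0)$. To these charts we add the ordinary charts of
$X\setminus\Sigma$. Two distinct charts overlap only in $X\setminus\Sigma$,
where both are analytic diffeomorphisms into $\mc C^2\setminus\{0\}$. So
they are compatible, and we have an atlas.

Near $(0,v_0)$, the map
\[
 \hat\Psi:=\Psi/\sqrt{1+\inner\chi\chi}
\]
takes values in $S^3_1$ by \eqref{eq:key}, and agrees with $\tilde f$ on
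$X$. Since $\chi(0,v_0)=0$, we have $d\hat\Psi=d\Psi$ at $(0,v_0)$. Hence
$\hat\Psi$ is a local diffeomorphism between $3$-manifolds there, and
$F:=\hat\Psi\circ(\chi|_{V\times I})^{-1}$ satisfies
Definition~\ref{def:maps}\,(2) near $0$. Thus $\tilde f$ is a DC-immersion.

Finally, $\phi$ is an analytic map into $X\setminus\Sigma$ outside the
nowhere dense set $\phi^{-1}(\Sigma)=\{\rho=0\}$. Write the non-zero vector
$\alpha(u)+p\in\mc C^2$ as $(y(u),t(u))$. Then $t(u)\ne0$, and
\[
 \chi\circ\phi(u,v)=\rho(v)\big(\alpha(u)+p\big)
 =\pDC\Big(\frac{y(u)}{t(u)},\ \rho(v)t(u)\Big).
\]
This gives the analytic map $\hat\phi$ for the charts at $\Sigma$, so
$\phi$ is a DC-map.
\end{proof}

\begin{Proposition}\label{prop:CMC}
The space $X$ is connected, and $\tilde f$ is a space-like CMC-1
DC-immersion.
\end{Proposition}

\begin{proof}
Set $O:=\{(\xi,v)\in X\,;\,\rho(v)\ne0\}$. Its complement is covered by the
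charts at $\Sigma$, and in each of them it corresponds to the nowhere dense
subset $\Lambda$ of $\mc C^2$. So $O$ is open and dense.

By \eqref{eq:slice}, $O\subset\phi(\R^2)$ for types T and L. For type S we
have $O\subset\phi(\R^2)\cup\phi_-(\R^2)$, where $\phi_-$ is defined by
\eqref{eq:phi} with $-\alpha$ in place of $\alpha$. Both images contain
$\Sigma\ne\varnothing$. So in every case $X$ has a dense connected subset,
and is connected.

Put $\ell:=\alpha(u)+\beta(v)$. By (a), (b) and \eqref{eq:const}, $\ell$ is
null, and $\ell_u,\ell_v$ are orthonormal and orthogonal to $\ell$. By
\eqref{eq:beta} and \eqref{eq:key},
\[
 \inner f\ell=w,\qquad f_u=\rho\,\ell_u,\qquad
 f_v=\rho'\ell-\rho\,\ell_v .
\]
Thus $f$ induces the metric $\rho^2(du^2+dv^2)$. Where $\rho\ne0$, the
vector $n:=\ell/w-f$ is orthogonal to $f,f_u,f_v$ and satisfies
$\inner nn=-1$. The mean curvature with respect to $n$ is
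\[
 -\frac{\inner{n_u}{f_u}+\inner{n_v}{f_v}}{2\rho^2}
 =-\frac{(\rho/w-\rho^2)+(-\rho/w-\rho^2)}{2\rho^2}=1 .
\]
For type S, the same computation applies with $-\alpha$ in place of
$\alpha$. On $\{\rho\ne0\}$ the maps $\phi$ and $\phi_-$ are local
diffeomorphisms into $O$, because their compositions with $\tilde f$ are
immersions. Hence $\tilde f|_O$ is a space-like CMC-1 immersion.
\end{proof}

Propositions \ref{prop:complete}, \ref{prop:DC} and \ref{prop:CMC},
together with \eqref{eq:phi}, prove the main theorem of \cite{Geo}:

\begin{Theorem}\label{thm:main}
For every G-catenoid $f$ in $S^3_1$, there is a real analytic space-like
CMC-1 DC-immersion $\tilde f\colon X\to S^3_1$ with analytically complete
image such that
\begin{enumerate}
\item if $f$ is of type {\rm TE}, {\rm TP} or {\rm TH}, then $f$ and
$\tilde f$ have the same image, and
\item if $f$ is of type {\rm SE}, {\rm SP}, {\rm SH}, {\rm LE} or {\rm LH},
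then $\tilde f$ is an analytic extension of $f$.
\end{enumerate}
\end{Theorem}

\appendix
\section{Two general properties of DC-maps}

Here we prove \cite[Theorem 3.10 and Proposition 2.23]{Geo}. The arguments
are condensed versions of those in \cite{Geo}. Let $X$ be an
$m$-dimensional DC-manifold and $N$ a manifold.

A continuous map $f\colon X\to N$ is \emph{$C^\omega$-arc-proper} if it has
the following property: whenever $\sigma\colon[0,1)\to X$ is continuous and
$f\circ\sigma$ extends analytically to $[0,1]$, there is a sequence
$t_j\to1$ such that $\sigma(t_j)$ converges. Proper maps have this
property, by compactness.

\begin{Theorem}
The image of a $C^\omega$-arc-proper DC-immersion $f\colon X\to N$ is
analytically complete.
\end{Theorem}

\begin{proof}
Let $\Gamma\colon[0,1]\to N$ be analytic with
$\Gamma([0,\epsilon))\subset f(X)$. By a \emph{lift} we mean a continuous
map $\sigma$ from a subinterval of $[0,1]$ to $X$ with
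$f\circ\sigma=\Gamma$. Since $f$ is locally injective and $X$ is Hausdorff,
two lifts that agree at one point agree on their common interval. We claim:
\begin{quote}
If $t_j\to t$, $t_j\ne t$, $x_j\to x$ and $f(x_j)=\Gamma(t_j)$, then there
is a lift $\sigma$ on a neighborhood of $t$ in $[0,1]$ with
$\sigma(t_j)=x_j$ for large $j$.
\end{quote}
Indeed, by Definition~\ref{def:maps}\,(2), $f$ maps a neighborhood $O$ of
$x$ homeomorphically onto the zero set of an analytic map $\tau$ defined on
an open neighborhood of $f(x)=\Gamma(t)$. The map $\tau\circ\Gamma$
vanishes at $t_j$ for large $j$, hence near $t$. So we can take
$\sigma:=(f|_O)^{-1}\circ\Gamma$.

Choose $x(t)\in f^{-1}(\Gamma(t))$ for each $t\in(0,\epsilon)$. The graph
of this choice is an uncountable subset of a second countable space, so it
has a non-isolated point. By the claim, there is a lift near some
$t_0\in(0,\epsilon)$. Continue it to a lift $\sigma$ on $[t_0,c)$ with
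$c\le1$ maximal. Arc-properness gives $t_j\to c$ such that $\sigma(t_j)$
converges. By the claim and the uniqueness of lifts, $\sigma$ extends to a
neighborhood of $c$ in $[t_0,1]$. Hence $c=1$ and
$\Gamma([t_0,1])\subset f(X)$.
\end{proof}

The last assertion shows that the maps $\tilde f$ of
Theorem~\ref{thm:main} cannot be extended further.

\begin{Proposition}
Let $X$ be connected, and let $f\colon X\to N$ be a DC-map which is an
immersion at some non-DC-point. If $f(X)$ is analytically complete, then
$f$ has no analytic extension.
\end{Proposition}

\begin{proof}
Let $f=f_2\circ\phi$ with DC-maps $\phi\colon X\to Y$ and
$f_2\colon Y\to N$, where $Y$ is connected and $m$-dimensional. Let $A$ be
the interior of $f_2^{-1}(f(X))$. Near a non-DC-point at which $f$ is an
immersion, write $\phi=\Phi\circ\hat\phi$ with $\Phi$ a parametrization of
$Y$. Since $f=(f_2\circ\Phi)\circ\hat\phi$, the map $\hat\phi$ is a local
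diffeomorphism. So $\phi(X)$ has interior points, and $A\ne\varnothing$.

Let $y\in\overline A$. Some neighborhood $O$ of $y$ has a parametrization
$\Phi\colon D\times I\to O$, where $I$ is an open interval and $D$ is
$S^{m-1}$ or a small spherical cap. A point of the non-empty open set
$\Phi^{-1}(A)$ can be joined to any point of $D\times I$ by a geodesic in
$D\times I$, which is an analytic arc. The analytic completeness of $f(X)$
now gives $f_2(O)\subset f(X)$, so $y\in A$. Hence $A=Y$, that is,
$f_2(Y)=f(X)$.
\end{proof}

\end{document}
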